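\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\usepackage{cite}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\def\nn{\nonumber}
\def\su{\mathfrak{su}}
\def\uu{\mathfrak{u}}
\newcommand{\myatop}[2]{\genfrac{}{}{0pt}{}{#1}{#2}}
\def\mybox{\hfill$\Box$}
\begin{document}
\begin{center}
{\Large \bf
The discrete Hahn-Fourier transform and an elementary computation of its matrix elements}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 10mm
\noindent
Short title: Hahn-Fourier matrix elements

\begin{abstract}
We give a short proof of the theorem of Jafarov, Stoilova and Van der Jeugt which expresses the matrix elements of
the discrete Hahn-Fourier transform as terminating ${}_4F_3(1)$ series.
The theorem evaluates an alternating sum of products of two symmetric Hahn polynomials.
We compute the first two rows of the matrix of these sums, and show that every other row is one of them multiplied by a
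polynomial of known degree and leading coefficient.
The symmetry of the matrix then determines this polynomial.
Only the difference equation and the Rodrigues formula of Hahn polynomials and the binomial series are needed,
and all parity cases are treated at once.
\end{abstract}

\section{Introduction}

In a finite model of the quantum oscillator, position and momentum are matrices, and the role of the Fourier transform
is played by the transition matrix between their eigenbases.
For the $\su(2)$ model~\cite{Atak2005}, both the wavefunctions and this transition matrix are described by
Krawtchouk polynomials~\cite{Atak1997}.
Jafarov, Stoilova and Van der Jeugt introduced two deformations of this model, based on the algebras
$\uu(2)_\alpha$~\cite{JSV1} and $\su(2)_\alpha$~\cite{JSV2}, whose wavefunctions involve Hahn polynomials.
Pairs of recurrence relations of the type underlying these models were later classified in~\cite{Oste}.

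For $\su(2)_\alpha$, the transition matrix is called the discrete Hahn-Fourier transform.
Its elements reduce to sums $S(k,l,\alpha,j)$, obtained by inserting a sign $(-1)^n$ in the orthogonality sum
of the symmetric Hahn polynomials.
The main theorem of~\cite{JSV2} evaluates them as Saalsch\"utzian ${}_4F_3(1)$ series.
The proof given there, the only one we are aware of, starts from a summation identity for the Racah coefficients of $\su(1,1)$.
That identity is converted into a bilinear sum of ${}_4F_3$ series, to which Thomae's transformation is applied twice.
The Hahn polynomials are also rewritten as ${}_4F_3$ series by formulas of Gasper~\cite{Gasper1974}, the
range of summation is folded in half, and the two sums are matched by a limit in the parameters.
This is written out for one of the four parity cases.

In the present paper we prove the complete theorem without Racah coefficients, transformation formulas or limits.
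The only series that has to be summed is the binomial series, which yields the rows $k=0$ and $k=1$ of the matrix $S$.
By the Hahn difference equation, row $k$ is one of these two rows times a polynomial of degree $K=\lfloor k/2\rfloor$ in
$l(l+2\alpha+1)$, with an explicit leading coefficient.
Since $S$ is symmetric, $K$ values of this polynomial can be read off from earlier rows, and so it is determined.
The ${}_4F_3$ expressions have the same properties by inspection, and the theorem follows.

Two known ideas enter this argument.
The use of a degree-raising operator to show that expansion coefficients are polynomials in an eigenvalue is the principle of the
tridiagonalization method, studied by Ismail and Koelink~\cite{IK}.
It was used in~\cite{GIVZ} to obtain Racah polynomials from Jacobi polynomials, and in~\cite{VZ} for the Hahn operator.
The link between the symmetry of such a matrix and an expansion in Newton bases belongs to the theory of
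Leonard duality~\cite{Leonard,Terwilliger}; duality is used in a similar way in Okounkov's binomial formula~\cite{Okounkov}.
No result of these papers is needed here. In particular, we do not have to compute a three-term recurrence relation or
compare it with that of the Racah polynomials.

The paper is organized as follows. Section~2 recalls the textbook properties of Hahn polynomials that we use.
In section~3 the theorem is stated, and its four cases are merged into one formula.
The proof is given in section~4, and section~5 contains a summary.

\section{Symmetric Hahn polynomials and their properties}

Throughout, $\alpha>-1$ and the integer $j\geq 0$ are fixed, and $(a)_m=a(a+1)\cdots(a+m-1)$.
For $k=0,1,\ldots,j$, the Hahn polynomials with equal parameters are
\begin{equation}
Q_k(n)\equiv Q_k(n;\alpha,\alpha,j)=\sum_{m=0}^k \frac{(-k)_m(k+2\alpha+1)_m(-n)_m}{m!\,(\alpha+1)_m(-j)_m}.
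\label{defQ}
\end{equation}
In particular $Q_0(n)=1$ and $Q_1(n)=(j-2n)/j$. Their weight function is
\[
w(n)\equiv w(n;\alpha,j)=\frac{(\alpha+1)_n}{n!}\,\frac{(\alpha+1)_{j-n}}{(j-n)!}\qquad (n=0,1,\ldots,j),
\]
extended by zero to all other integers $n$. Let us put
\[
b(n)=(n+\alpha+1)(j-n),\qquad \lambda_l=l(l+2\alpha+1).
\]
The numbers $\lambda_0,\lambda_1,\ldots$ are distinct, since $\lambda_{l+1}-\lambda_l=2(l+\alpha+1)>0$.
Directly from the definitions,
\begin{equation}
b(j)=0,\qquad w(n)\,b(n)=w(n+1)\,b(j-n-1)\qquad (0\leq n<j).
\label{wb}
\end{equation}

We quote two standard formulas. The first is the difference equation~\cite[(9.5.5)]{Koekoek}
\begin{equation}
b(n)\,[Q_l(n)-Q_l(n+1)]+b(j-n)\,[Q_l(n)-Q_l(n-1)]=\lambda_l\,Q_l(n).
\label{diff}
\end{equation}
The second is the Rodrigues formula~\cite[(9.5.10)]{Koekoek}
\begin{equation}
w(n)\,Q_l(n)=\frac{(\alpha+1)_l\,(j-l)!}{j!}\;\nabla^l w(n;\alpha+l,j-l),
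\label{Rod}
\end{equation}
where $\nabla g(n)=g(n)-g(n-1)$.

Multiply~\eqref{Rod} by $x^ny^{j-n}$ and sum over $n$. Each $\nabla$ produces a factor $y-x$, so the binomial series gives
\begin{equation}
\sum_{n=0}^j w(n)Q_l(n)\,x^ny^{j-n}=\frac{(\alpha+1)_l\,(j-l)!}{j!}\,(y-x)^l\;
[t^{j-l}]\,\big((1-xt)(1-yt)\big)^{-\alpha-l-1},
\label{gen}
\end{equation}
where $[t^m]$ denotes the coefficient of $t^m$.
Since $w(j-n)=w(n)$, interchanging $x$ and $y$ in~\eqref{gen} yields the familiar symmetry
\begin{equation}
Q_l(j-n)=(-1)^l\,Q_l(n).
\label{refl}
\end{equation}
This holds at $j+1$ points, and hence as an identity of polynomials.

\section{The matrix elements of the discrete Hahn-Fourier transform}

For polynomials $f$ and $g$, define
\[
\langle f,g\rangle=\sum_{n=0}^j(-1)^n\,w(n)\,f(n)\,g(n).
\]
The sums to be computed are
\begin{equation}
S(k,l)\equiv S(k,l,\alpha,j)=\langle Q_k,Q_l\rangle\qquad (0\leq k,l\leq j).
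\label{defS}
\end{equation}
They are special values of the Poisson kernel for dual Hahn polynomials.
Up to normalization, the imaginary and real parts of the elements of the discrete Hahn-Fourier transform are
$S(k,l,\alpha,j)$ and $S(k-1,l-1,\alpha+1,j-1)$ respectively~\cite[\S 5]{JSV2}.
The transform is therefore made explicit by the following result, which is~\cite[Theorem~7]{JSV2}.

\begin{theo}
Let $k$ and $l$ be integers with $0\leq k,l\leq j$. Then
\begin{equation}
S(k,l,\alpha,j)=(-1)^{k+l+j}\,S(k,l,\alpha,j),
\label{S0}
\end{equation}
and thus the sum vanishes if $k+l+j$ is odd. If $k+l+j$ is even, one has
\begin{align}
&S(2K,2L,\alpha,2J)\nn\\
&\quad=\frac{2^{2J}(\frac12)_{J-K}(\frac12)_{J-L}(\alpha+1)_J(\alpha+J+1)_K(\alpha+J+1)_L}{(2J)!\,(\frac12)_J}\nn\\
&\qquad\times{}_4F_3\left(\myatop{-K,K+\alpha+\frac12,-L,L+\alpha+\frac12}{\alpha+J+1,\alpha+1,-J};1\right),\label{KL1}\\
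&S(2K+1,2L+1,\alpha,2J)\nn\\
&\quad=\frac{2^{2J}(\frac12)_{J-K}(\frac12)_{J-L}(\alpha+1)_{J+1}(\alpha+J+2)_K(\alpha+J+2)_L}{(2J)!\,J\,(\frac12)_J}\nn\\
&\qquad\times{}_4F_3\left(\myatop{-K,K+\alpha+\frac32,-L,L+\alpha+\frac32}{\alpha+J+2,\alpha+1,-J+1};1\right),\label{KL2}\\
&S(2K,2L+1,\alpha,2J+1)=S(2L+1,2K,\alpha,2J+1)\nn\\
&\quad=\frac{2^{2J+1}(\frac12)_{J-K+1}(\frac12)_{J-L}(\alpha+1)_{J+1}(\alpha+J+2)_K(\alpha+J+2)_L}{(2J+1)!\,(\frac12)_{J+1}}\nn\\
&\qquad\times{}_4F_3\left(\myatop{-K,K+\alpha+\frac12,-L,L+\alpha+\frac32}{\alpha+J+2,\alpha+1,-J};1\right).\label{KL3}
\end{align}
\label{maintheo}
\end{theo}

For $k+l+j$ even, let $\tilde S(k,l)$ denote the value that~\eqref{KL1}--\eqref{KL3} claim for $S(k,l)$.
It is clear from these expressions that
\begin{equation}
\tilde S(k,l)=\tilde S(l,k).
\label{symm}
\end{equation}
In order to treat all cases together, we write
\begin{equation}
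k=2K+\epsilon,\quad l=2L+\delta,\quad j=2M+\epsilon+\delta,\quad N=M+\epsilon+\delta,
\label{notation}
\end{equation}
with $\epsilon,\delta\in\{0,1\}$. The conditions $0\leq k,l\leq j$ then become $0\leq K,L\leq M$, and
\begin{align}
\tilde S(k,l)&=\sigma_l\;\frac{(-1)^K(\alpha+N+1)_K}{(\frac12-M-\delta)_K}\nn\\
&\quad\times\sum_{m=0}^K
\frac{(-K)_m(K+\alpha+\epsilon+\frac12)_m\,(-L)_m(L+\alpha+\delta+\frac12)_m}{m!\,(\alpha+N+1)_m(\alpha+1)_m(-M)_m},
\label{unified}
\end{align}
where
\begin{equation}
\sigma_l=\frac{2^{j+\epsilon}}{j^\epsilon\,j!}\,(\tfrac12)_{M-L+\epsilon}\,(\alpha+1)_{N+L}>0
\label{sigma}
\end{equation}
and $j^0=1$. For fixed $j$, the numbers $\epsilon$, $\delta$, $M$ and $N$ are determined by either one of $k$ and $l$.

To check~\eqref{unified}, note that $(M,N)$ equals $(J,J)$ in~\eqref{KL1}, $(J-1,J+1)$ in~\eqref{KL2} and $(J,J+1)$ in~\eqref{KL3},
and use
\[
\frac{(-1)^K}{(\frac12-M-\delta)_K}=\frac{(\frac12)_{M+\delta-K}}{(\frac12)_{M+\delta}},\qquad
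(\alpha+1)_{N+L}=(\alpha+1)_N(\alpha+N+1)_L .
\]
When $\epsilon=1$, \eqref{sigma} contains an extra factor $2/j$.
For $\delta=1$ this is the factor $1/J$ of~\eqref{KL2}, and for $\delta=0$ it turns $1/(\frac12)_J$ into the factor
$1/(\frac12)_{J+1}$ of~\eqref{KL3}.

\section{Computation of the matrix elements}

We keep the notation~\eqref{notation}, and begin with the rows $k=0$ and $k=1$.

\begin{lemm}
Let $0\leq l\leq j$, and let $\epsilon\in\{0,1\}$ have the parity of $j-l$. Then $S(\epsilon,l)=\sigma_l$.
\label{lem-first}
\end{lemm}

\noindent {\bf Proof.}
With $x=-e^{-s}$ and $y=e^s$, equation~\eqref{gen} reads
\begin{align*}
&\sum_{n=0}^j(-1)^nw(n)Q_l(n)\,e^{(j-2n)s}\\
&\qquad=\frac{(\alpha+1)_l\,(j-l)!}{j!}\,(2\cosh s)^l\;[t^{j-l}]\,(1-2t\sinh s-t^2)^{-\alpha-l-1}.
\end{align*}
Take the value at $s=0$ if $\epsilon=0$, and the derivative at $s=0$ if $\epsilon=1$.
Since $(j-2n)^\epsilon=j^\epsilon Q_\epsilon(n)$, and $j-l=2r+\epsilon$ with $r=M-L$, this gives
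\begin{align*}
j^\epsilon S(\epsilon,l)&=\frac{2^{l+\epsilon}(\alpha+1)_{l+\epsilon}\,(2r+\epsilon)!}{j!}\;[t^{2r}]\,(1-t^2)^{-\alpha-l-\epsilon-1}\\
&=\frac{2^{l+\epsilon}}{j!}\,\frac{(2r+\epsilon)!}{r!}\,(\alpha+1)_{l+\epsilon+r}.
\end{align*}
Now $(2r+\epsilon)!/r!=2^{2r+\epsilon}(\frac12)_{r+\epsilon}$ and $l+\epsilon+r=N+L$, so we obtain~\eqref{sigma}. \mybox

\medskip
The second lemma relates an arbitrary row to one of the first two.

\begin{lemm}
Let $0\leq k=2K+\epsilon\leq j$. There is a polynomial $P_k$ of degree $K$, with leading coefficient
\begin{equation}
c_k=\frac{(-1)^K(K+\alpha+\epsilon+\frac12)_K}{(\alpha+1)_K\,(\epsilon-j)_{2K}},
\label{ck}
\end{equation}
such that $S(k,l)=P_k(\lambda_l)\,S(\epsilon,l)$ for $l=0,1,\ldots,j$.
\label{lem-poly}
\end{lemm}

\noindent {\bf Proof.}
Let $T$ be the operator on polynomials obtained from~\eqref{diff} by turning the differences into sums:
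\[
(Tf)(n)=b(n)\,[f(n)+f(n+1)]+b(j-n)\,[f(n)+f(n-1)].
\]
By~\eqref{wb}, the sum $\langle Tf,Q_l\rangle$ involves only $f(0),\ldots,f(j)$, and the coefficient of $f(n)$ in it is
$(-1)^nw(n)$ times the left hand side of~\eqref{diff}. Hence, for every polynomial $f$,
\begin{equation}
\langle Tf,Q_l\rangle=\lambda_l\,\langle f,Q_l\rangle .
\label{adj}
\end{equation}

Both $b(n)$ and $b(j-n)$ have leading term $-n^2$. So $T$ raises the degree by exactly two, and multiplies the leading coefficient
by $-4$. Moreover, $T$ commutes with the reflection $n\rightarrow j-n$.
It follows that $Q_\epsilon,TQ_\epsilon,\ldots,T^KQ_\epsilon$ form a basis of the $(K+1)$-dimensional space of polynomials $f$
of degree at most $k$ with $f(j-n)=(-1)^\epsilon f(n)$.
By~\eqref{refl}, $Q_k$ belongs to this space. Thus $Q_k=P_k(T)\,Q_\epsilon$ for some polynomial $P_k$ of degree at most $K$,
and~\eqref{adj} yields $S(k,l)=P_k(\lambda_l)\,S(\epsilon,l)$.

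Finally, by~\eqref{defQ} the coefficient of $n^k$ in $Q_k(n)$ is
\[
a_k=\frac{(k+2\alpha+1)_k}{(\alpha+1)_k(-j)_k}=\frac{2^k\,(K+\alpha+\epsilon+\frac12)_K}{(\alpha+1)_K\,(-j)_k}\neq 0,
\]
where we have grouped alternate factors to write
$(k+2\alpha+1)_k=2^k(\alpha+K+1)_{K+\epsilon}\,(K+\alpha+\epsilon+\frac12)_K$.
So the coefficient of $\lambda^K$ in $P_k(\lambda)$ is $a_k/\big((-4)^Ka_\epsilon\big)=c_k$. \mybox

\medskip
\noindent {\bf Proof of Theorem~\ref{maintheo}.}
Replacing $n$ by $j-n$ in~\eqref{defS} and using~\eqref{refl} gives~\eqref{S0}.

It remains to show that $S(k,l)=\tilde S(k,l)$ whenever $k+l+j$ is even. We use induction on $k$.
Fix $k$, and thereby $K$, $\epsilon$, $\delta$, $M$ and $N$, and let $l=2L+\delta$ with $L=0,1,\ldots,M$.
By Lemmas~\ref{lem-first} and~\ref{lem-poly},
\[
S(k,l)=\sigma_l\,P_k(\lambda_l).
\]
On the other hand, $\lambda_{2i+\delta}-\lambda_l=4(i-L)(i+L+\alpha+\delta+\frac12)$, so that
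\[
(-L)_m\,(L+\alpha+\delta+\tfrac12)_m=4^{-m}\prod_{i=0}^{m-1}(\lambda_{2i+\delta}-\lambda_l).
\]
Therefore~\eqref{unified} also has the form
\[
\tilde S(k,l)=\sigma_l\,\tilde P_k(\lambda_l),
\]
with $\tilde P_k$ a polynomial of degree at most $K$. Its coefficient of $\lambda^K$ comes from the term $m=K$ alone, and equals
\[
\frac{(-1)^K(K+\alpha+\epsilon+\frac12)_K}{(\alpha+1)_K\;4^K(-M)_K(\frac12-M-\delta)_K}.
\]
This is $c_k$, because $4^K(-M)_K(\frac12-M-\delta)_K=(-2M-\delta)_{2K}=(\epsilon-j)_{2K}$.
So $P_k-\tilde P_k$ has degree less than $K$. In particular it is zero for $k=0$ and $k=1$, which starts the induction.

For $L=0,1,\ldots,K-1$ we have $l<k$. The induction hypothesis and~\eqref{symm} then give
\[
S(k,l)=S(l,k)=\tilde S(l,k)=\tilde S(k,l).
\]
As $\sigma_l\neq0$, the polynomial $P_k-\tilde P_k$ vanishes at the $K$ distinct points
$\lambda_\delta,\lambda_{2+\delta},\ldots,\lambda_{2K-2+\delta}$.
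Hence $P_k=\tilde P_k$, and $S(k,l)=\tilde S(k,l)$ for all $L=0,1,\ldots,M$. \mybox

\section{Summary}

The ${}_4F_3(1)$ expressions of~\cite{JSV2} for the discrete Hahn-Fourier transform have been proved for all $\alpha>-1$
and all parities of $k$, $l$ and $j$ by a single argument.
Both sides of~\eqref{KL1}--\eqref{KL3} are rational in $\alpha$, so the identities extend to every complex $\alpha$
for which they are defined.

The argument shows that the matrix $S$ is characterized by three properties.
It is symmetric; its first two rows are the products supplied by the Rodrigues formula;
and row $k$ is one of these rows times a polynomial in $\lambda_l$ of degree $\lfloor k/2\rfloor$ with leading coefficient~\eqref{ck}.
The last property holds because conjugation by $(-1)^n$ turns the Hahn difference operator into an operator that raises degrees by two,
which also explains why the result splits according to parity.
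Of the ${}_4F_3$ series itself, we have needed only its symmetry, the degrees of its terms, and the coefficient of its last term.

\end{document}
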